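# The two poles of the Roper resonance and the number of states in the $P_{11}$ partial wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** The question whether the Roper resonance is split into two states is studied without choosing a parametrization of the amplitudes. Several analyses find two Roper poles $z_1,z_2$ on the two sheets of the complex $\pi\Delta$ branch point $W_b$, with residues differing by up to a factor 2.3 and $52^\circ$. We show that both poles belong to one propagator. In every reaction the ratio of their residues is $[(z_2-W_b)/(z_1-W_b)]^{3/2}$ times a ratio of vertex functions which are regular at $W_b$. The first factor has no free parameter and reproduces the published ratios within $3^\circ$ and about 20%. The difference of the partial widths obeys a sharp bound. If the $\pi\Delta$ phase shift stays below $90^\circ$ on a circle around $W_b$, two poles inside are always one state, and two states need four poles. For three channels we also show that pion- and photo-induced reactions fix the number of K-matrix poles, provided one determinant of their amplitudes does not vanish.

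---

The mass and width of the Roper resonance $N(1440)P_{11}$ seem to depend on the reaction in which it is observed. Morsch and Zupranski [1] proposed that it consists of two states with different decay modes. Sarantsev et al. [2] tested this idea in a joint analysis of $\pi N\to N\pi$, $\pi N\to N\pi\pi$, $\gamma p\to N\pi$ and $\gamma p\to N\pi\pi$. They found one pole, at $(1371\pm7)-i(92\pm10)$ MeV, and rejected a second state because fits containing it failed. The position has since been refined to $(1366\pm3)-i(96\pm2)$ MeV in the Bonn-Gatchina analysis [3], and Roy-Steiner amplitudes continued by Padé approximants give a compatible value [4]. The exclusion of a second state, however, was obtained for one parametrization.

It also leaves open a second kind of splitting. Arndt, Ford and Roper [5] found two poles, on different sheets of the $\pi\Delta$ branch point. Later analyses confirmed them [6–10], most recently in a three-body framework [11]. Poles are known to repeat on other sheets [12], and in the EBAC model both were traced to one bare state [9]. Their residues are very different, though, and the difference changes from one analysis to the next. Döring et al. [8] linked it qualitatively to the $\pi\Delta$ coupling. Suzuki, Sato and Lee [10] joined the two poles in a formula linear in the $\pi\Delta$ momentum, with both residues as input. A recent review [13] lists the common origin of the poles and the $Q^2$ dependence of their residues as open questions. We know of no earlier relation between the two residues.

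In this letter we derive such a relation and compare it with published solutions. We first show that poles near the branch point come in pairs, then determine the amplitude of a pair, and finally give a criterion for a second state which covers all three-channel K-matrix fits. No data are refitted.

Let $W$ be the total energy and $W_b=m_\pi+M_\Delta\approx(1350-50i)$ MeV, where $M_\Delta$ is the $\Delta$ pole mass. We write

$$x=q^2=W-W_b ,$$

so that $q$ and $-q$ are the two sheets. The indices $a,b$ denote channels such as $N\pi$, $N\sigma$ or $\gamma^*N$ at fixed $Q^2$. They include $\pi\Delta$ with the $\Delta$ at its pole, denoted by $\Delta$. In the $P_{11}$ wave this channel has $L=1$ only, and its threshold factor is divided out. We assume that the amplitudes $T_{ab}=T_{ba}$ are meromorphic for $|q|\le\Lambda$, have no pole at $q=0$ or on $|q|=\Lambda$, and obey

$$T_{ab}(q)-T_{ab}(-q)=2iq^3\,T_{a\Delta}(q)\,T_{\Delta b}(-q). \tag{1}$$

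This is the known discontinuity across the cut of an unstable particle [8,14,15]. In an equation $T=V+VGT$, the $\Delta$ pole contributes a loop integral $\int dl\,l^4f(l^2)/(l^2-q^2)$. Its part odd in $q$ is proportional to $q^3f(q^2)$ and involves only the on-shell $\pi\Delta$ state. The identity $T(q)-T(-q)=T(q)[G(q)-G(-q)]T(-q)$ then gives Eq. (1), with a regular factor absorbed into the $\Delta$ leg. The same argument applies to K-matrices with a quasi-two-body phase volume.

For numerical statements we take $R\equiv\Lambda^2=100$ MeV. This is about the distance to the nucleon-exchange singularity of $\pi\Delta\to\pi\Delta$, at $W^2=2M_\Delta^2+2m_\pi^2-m_N^2$ or $W\approx(1445-84i)$ MeV. The Roper poles of Refs. [2–4] lie inside this disc.

Define $S_\Delta(q)=1+2iq^3T_{\Delta\Delta}(q)$. Setting $b=\Delta$ in Eq. (1), and then also $a=\Delta$, gives

$$T_{a\Delta}(q)=S_\Delta(q)\,T_{a\Delta}(-q),\qquad S_\Delta(q)S_\Delta(-q)=1. \tag{2}$$

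Suppose some $T_{ab}$ has a pole at $q_0$ while all amplitudes are regular at $-q_0$. By Eq. (1) it is a pole of $T_{a\Delta}$, and by Eq. (2) a pole of $S_\Delta$. Thus $S_\Delta$ contains every pole which is not repeated at the same energy on the other sheet.

Let $q_1,\dots,q_m$ be the poles of $S_\Delta$ in the disc, counted with multiplicity, and write $x_k=q_k^2=z_k-W_b$. The zeros of $S_\Delta$ are the points $-q_k$, and $S_\Delta=1+O(q^3)$. Hence

$$S_\Delta(q)=\frac{d(-q)}{d(q)},\qquad d(q)=e^{-h(q)}\prod_k(q_k-q),\qquad h'(0)=-\sum_k\frac1{q_k}, \tag{3}$$

where $h$ is analytic and odd. Such product representations and threshold conditions are familiar at real thresholds, as are pairs of $P$-wave poles [16,17]. Here $W_b$ is complex and no reality condition is available.

To count states we remove the branch point. The function $K_\Delta=T_{\Delta\Delta}/(1+iq^3T_{\Delta\Delta})$ is even in $q$ by Eq. (2), and so is single-valued in $W$. We call its poles the states coupled to $\pi\Delta$. The family $T_\lambda=K_\Delta/(1-i\lambda q^3K_\Delta)$ switches the cut on as $\lambda$ goes from 0 to 1. Our first result is the following.

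*Suppose that $S_\Delta=e^{2i\delta}$ with $|{\rm Re}\,\delta|\le\delta_0<\pi/2$ on the circle $|q|=\Lambda$. Then $m=2N$, where $N$ is the number of poles of $K_\Delta$ in $|x|<R$. As $\lambda\to0$ the $m$ poles stay in the disc and join in pairs at these $N$ energies. Moreover,*

$$\Big|\sum_k\Big(\frac{\Lambda}{q_k}+\frac{q_k^*}{\Lambda}\Big)\Big|\le\frac{4\delta_0}{\pi}<2 . \tag{4}$$

To prove it, insert Eq. (3):

$$T_\lambda=\frac{d(-q)-d(q)}{2iq^3\,d_\lambda(q)},\qquad 2d_\lambda(q)=(1+\lambda)d(q)+(1-\lambda)d(-q).$$

Since $d(q)$ and $d(-q)$ have no common zero and $d_\lambda(0)\ne0$, the poles of $T_\lambda$ are exactly the zeros of $d_\lambda$. On the circle, $d_\lambda$ could vanish only where $S_\Delta=-(1+\lambda)/(1-\lambda)$, and negative values are excluded by hypothesis. The number of zeros inside is therefore $m$ for all $0\le\lambda\le1$. The function $d_0$ is even, so its zeros come in pairs $\pm q$, and $m=2N$.

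With $m$ even, Eq. (3) gives on the circle

$$i\delta(q)=h(q)+\sum_k{\rm artanh}\,(q_k/q). \tag{5}$$

There is no additive constant, because both sides are odd. Put $q=\Lambda e^{i\varphi}$. The coefficient of $e^{i\varphi}$ in the Fourier series of ${\rm Re}\,\delta$ is then $\frac i2\sum_k(\Lambda/q_k+q_k^*/\Lambda)$. For a real function bounded by $\delta_0$, this coefficient is at most $2\delta_0/\pi$ in modulus. This proves Eq. (4).

Under this hypothesis a Roper pole cannot be alone. If $m=2$, each term in Eq. (4) has modulus above 2 and phase $-\arg q_k$, so the directions of $q_1$ and $q_2$ differ by more than $120^\circ$. Along the straight line from $z_1$ to $z_2$, the direction of $q$ changes by at most $90^\circ$. The two poles therefore lie on opposite sheets, and they are one state. Two states require four poles.

Our second result fixes the amplitude of such a pair. It needs no assumption on $\delta$.

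*Suppose that the amplitudes have exactly two poles in the disc, both simple, with $q_1+q_2\neq0$. Then there are functions $n_a(x)$ and $B_{ab}(x)$, analytic for $|x|\le R$, such that*

$$T_{ab}=n_a(x)\,\frac{i\,(q+q_3)}{(q_1-q)(q_2-q)}\,n_b(x)+B_{ab}(x),\qquad q_3=-\frac{q_1q_2}{q_1+q_2}. \tag{6}$$

*With $u=-q_2/q_1$, the residues defined by $T_{ab}\simeq r^{(k)}_{ab}/(z_k-W)$ satisfy*

$$\frac{r^{(2)}_{ab}}{r^{(1)}_{ab}}=u^3\;\frac{n_a(x_2)\,n_b(x_2)}{n_a(x_1)\,n_b(x_1)},\qquad u^2=\frac{z_2-W_b}{z_1-W_b}, \tag{7}$$

*whenever $r^{(1)}_{ab}\ne0$.*

Both poles are poles of $S_\Delta$, so Eq. (3) holds with $m=2$. The function $n_a=d(q)T_{a\Delta}(q)$ has no poles, and it is even by Eq. (2). Since $d(q)d(-q)=(x_1-x)(x_2-x)$, Eq. (1) becomes

$$T_{ab}(q)-T_{ab}(-q)=\frac{2iq^3\,n_a(x)\,n_b(x)}{(x_1-x)(x_2-x)} . \tag{8}$$

The propagator in Eq. (6) can be written as

$$\frac{i\,(q+q_1)(q+q_2)(q+q_3)}{(x_1-x)(x_2-x)} .$$

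The choice of $q_3$ removes the linear term of the cubic, whose odd part is then $q^3$. The first term of Eq. (6) thus has the discontinuity (8), and the remainder $B_{ab}$ is even. It is regular at $-q_1$ and $-q_2$, hence also at $q_1$ and $q_2$. This proves Eq. (6). Finally, $T_{ab}(-q)$ is regular at $q=q_k$, so Eq. (8) gives

$$r^{(1)}_{ab}=\frac{2iq_1^3\,n_a(x_1)n_b(x_1)}{z_2-z_1},\qquad r^{(2)}_{ab}=\frac{2iq_2^3\,n_a(x_2)n_b(x_2)}{z_1-z_2}, \tag{9}$$

and Eq. (7) follows.

The factor $u^3$ is the same in all reactions and drops out of ratios of couplings. It can be far from 1, because the distance between the poles is comparable to their distance from $W_b$. The vertex functions have no singularity at $W_b$, and their change from one pole to the other can be bounded.

Collect any set of vertex functions into a vector $n$, and map the disc onto $|y|\le1$ by $y=R(x-x_1)/(R^2-x_1^*x)$. Let $\beta$ be the root mean square of $\|n(x)-n(x_1)\|/\|n(x_1)\|$ over $|y|=1$. It measures how far the $\pi\Delta$ production amplitudes $T_{a\Delta}$ deviate from the common line shape $1/d(q)$ at the edge of the disc. Write $n=\sum_jc_jy^j$. Parseval's identity and the Cauchy-Schwarz inequality give

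$$\|n(x_2)-n(x_1)\|^2\le\sum_{j\ge1}\|c_j\|^2\sum_{j\ge1}|y_2|^{2j}=\beta^2\|n(x_1)\|^2\frac{|y_2|^2}{1-|y_2|^2},$$

that is,

$$\frac{\|n(x_2)-n(x_1)\|}{\|n(x_1)\|}\le\epsilon\beta,\qquad \epsilon=\frac{R\,|z_2-z_1|}{\sqrt{(R^2-|x_1|^2)(R^2-|x_2|^2)}} . \tag{10}$$

The bound is sharp. Equality holds for $c_j=(y_2^*)^jc$, $j\ge1$, with a fixed vector $c$. For $a,b\ne\Delta$, any analytic choice of the $n_a$ yields a solution of Eq. (1), with $T_{a\Delta}=n_a/d$ and $T_{ab}$ from Eq. (6).

By Eq. (9), the share of channel $a$ in the diagonal residues of pole $k$ is $p_a^{(k)}=|n_a(x_k)|^2/\|n(x_k)\|^2$. For channels other than $\pi\Delta$, these are the relative partial widths at the pole; the $\pi\Delta$ width contains in addition the phase-space factor $q_k^3$. Let $\theta$ be the angle between the complex lines through $n(x_1)$ and $n(x_2)$. The difference of the projectors on these lines has norm $\sin\theta$, and $\sin\theta\le\epsilon\beta$ by Eq. (10). Hence

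$$|p_a^{(2)}-p_a^{(1)}|\le\epsilon\beta . \tag{11}$$

Table 1 compares Eq. (7) with solutions from three groups.

**Table 1.** The two Roper poles (in MeV) and the ratio of their elastic residues. Complex ratios are given as modulus and phase. The $N\pi$ vertex ratio is the square root, with positive real part, of the published ratio divided by $u^3$. The SAID branch point is from Ref. [13] and the EBAC one from Ref. [10]; for Jülich the nominal value is used. In the first three rows, a 1 MeV shift of one pole changes $u^3$ by up to 5% or $3^\circ$.

| Solution | $W_b$ | $z_1$ | $z_2$ | $r^{(2)}/r^{(1)}$, published | $u^3$ | $n(x_2)/n(x_1)$ | $\epsilon$ |
|---|---|---|---|---|---|---|---|
| SAID SP06 [7] | $1350-50i$ | $1359-81i$ | $1388-82.5i$ | $2.26,\ 52^\circ$ | $1.93,\ 50^\circ$ | $1.08,\ 1^\circ$ | 0.35 |
| SAID FA02 [7] | $1350-50i$ | $1357-80i$ | $1385-83i$ | $2.28,\ 51^\circ$ | $1.95,\ 50^\circ$ | $1.08,\ 0^\circ$ | 0.34 |
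| EBAC [10] | $1363-33i$ | $1357-76i$ | $1364-106i$ | $1.73,\ 12^\circ$ | $2.18,\ 13^\circ$ | $0.89,\ -1^\circ$ | 0.50 |
| Jülich [8] | $1350-50i$ | $1387-73i$ | $1387-71i$ | $0.94,\ 1^\circ$ | $0.97,\ 3^\circ$ | $0.99,\ -1^\circ$ | 0.02 |

The published ratios range from 0.94 to 2.28 in modulus and from $1^\circ$ to $52^\circ$ in phase. The factor $u^3$ accounts for most of this spread. In particular, the $40^\circ$ discrepancy between SAID and EBAC is explained by the positions of their poles relative to the branch point. The $P$-wave power matters: an $S$-wave cut would give $u$ in place of $u^3$, which is $1.24$ and $17^\circ$ for SP06. The Jülich poles are too close together to provide more than a consistency check.

Once $u^3$ is removed, the $N\pi$ vertices at the two poles differ by at most 11%. In the first three solutions this needs no more than $\beta\approx0.24$ in that channel. By contrast, elastic shares of 0.2 and 0.8 at the two SP06 poles would require $\beta\gtrsim1.7$ by Eq. (11). The deviation of $\pi\Delta$ production from the resonant line shape would then exceed the resonant term itself.

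The published pairs also satisfy Eq. (4), whose left-hand side is 0.68 for SP06, 0.69 for FA02 and 0.22 for EBAC. Conversely, Eq. (5) shows that the two SP06 poles and the linear term of $h$ contribute at most

$$0.68+\sum_k\big({\rm artanh}\,|q_k/\Lambda|-|q_k/\Lambda|\big)=0.93,$$

or $53^\circ$, to $|{\rm Re}\,\delta|$. This pair is therefore one state unless the remaining terms of $h$ contribute more than $36^\circ$.

Equation (7) applies to electroproduction as well. The helicity amplitudes at a pole are $r_{\gamma b}/\sqrt{r_{bb}}$, up to a conventional kinematic factor, so that

$$\frac{A^{(2)}(Q^2)}{A^{(1)}(Q^2)}=\pm\,u^{3/2}\,\frac{n_\gamma(x_2,Q^2)}{n_\gamma(x_1,Q^2)} . \tag{12}$$

The factor $u^{3/2}$ is the same for transverse and longitudinal photons, for both targets and at every $Q^2$. For SP06 it has modulus 1.39 and phase $25^\circ$. A different $Q^2$ dependence at the two poles measures the deviation of $\gamma^*N\to\pi\Delta$ from the line shape $1/d(q)$. It is not by itself a sign of a second state, and it should be most visible near a zero of $A^{(1)}$.

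The splitting itself measures the $\pi\Delta$ coupling. Taking the residue of Eq. (3) gives

$$q_1^3\,r^{(1)}_{\Delta\Delta}=-\frac{2i\,(z_2-z_1)}{(1+u)^2}\,e^{2h(q_1)} . \tag{13}$$

For $u\approx1$ and small $h$, the $\pi\Delta$ partial width at the pole, $2|q_1^3r^{(1)}_{\Delta\Delta}|$, equals $|z_2-z_1|$. This makes the observation of Ref. [8] quantitative.

There remains the possibility of a second state with its own pair of poles, or of one outside the disc, like the 1460 MeV state of Ref. [1]. This can be examined on the real axis. We take the three channels $N\pi$, $\Delta\pi$, $N\sigma$ of Ref. [2] and absorb the phase space into the amplitudes. Then $S=(1+iK)(1-iK)^{-1}$, with

$$K=\sum_j\frac{g_jg_j^T}{m_j^2-W^2}+K_{\rm bg}.$$

The number of poles is arbitrary and their masses are distinct. The nonzero vectors $g_j(W)$ and the symmetric background $K_{\rm bg}(W)$ need only be real and continuous.

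The two pion-induced reactions give the column $c=Se$, where $e=(1,0,0)^T$. The two photo-induced reactions give a continuous vector $F$ obeying Watson's relation $F=SF^*$ [18]. Phases are understood as fixed by interference with other partial waves. We form

$$X=(e,\,c,\,F),\qquad D=\det X=c_{\Delta\pi}F_{N\sigma}-c_{N\sigma}F_{\Delta\pi}.$$

Since $S$ is unitary and symmetric, $Sc^*=e$. Therefore $SX^*=X\Pi$, where $\Pi$ exchanges the first two columns and the star denotes complex conjugation. Wherever $D\neq0$,

$$S=X\,\Pi\,(X^*)^{-1},\qquad \det S=-D/D^* . \tag{14}$$

The four reactions thus determine the whole matrix, including $\Delta\pi\to\Delta\pi$ and $N\sigma\to N\sigma$. The second formula is the analogue of the known relation for the determinant of an Omnès matrix [19], but here the matrix consists of reaction amplitudes.

Let $\delta_i\in(-\pi/2,\pi/2)$ be the eigenphases, so that $\tan\delta_i$ are the eigenvalues of $K$. At each pole of $K$, one eigenvalue passes from $+\infty$ to $-\infty$, while the others have equal limits on both sides. Thus $\sum_i\delta_i$ drops by $\pi$, while $\det S$ stays continuous. If $D\ne0$ on $[W_1,W_2]$ and no pole lies at an end, the number of poles in the interval is given by

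$$\pi N_K=\Big[\arg D-\sum_i\delta_i\Big]_{W_1}^{W_2}, \tag{15}$$

with $\arg D$ followed continuously. Every pole contributes one unit, whatever its partial widths. Our third result is that this count is stable.

*Let $X_0$ belong to one solution and let $\sigma(W)>0$ be its smallest singular value. Let $\delta_{\max}$ be the largest $|\delta_i|$ of this solution at $W_1$ and $W_2$. Every solution with $\|X-X_0\|<\sigma$ on the interval, and $\|X-X_0\|<\sigma\cos\delta_{\max}$ at its ends, has the same number of K-matrix poles in the interval.*

Indeed, $(S-S_0)X_0^*=(X-X_0)\Pi-S(X-X_0)^*$, so that $\|S-S_0\|\le2\|X-X_0\|/\sigma<2$. Then $S_0^\dagger S$ has no eigenvalue $-1$, and its principal logarithm is continuous in $W$. The unitary matrices $S_\tau=S_0\exp(\tau\ln S_0^\dagger S)$, $0\le\tau\le1$, join $S_0$ to $S$ and satisfy $\|S_\tau-S_0\|\le\|S-S_0\|$. At the ends this is less than $2\cos\delta_{\max}$, and the spectrum of $S_0$ is at least that far from $-1$. No eigenphase of $S_\tau$ reaches $\pm\pi/2$ there. The right-hand side of Eq. (15), with $\frac12\arg\det S_\tau$ in place of $\arg D$, is therefore continuous in $\tau$. Being a multiple of $\pi$, it is constant.

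A single one-pole solution which determines the amplitudes to this accuracy thus excludes a split Roper resonance for all three-channel K-matrices. The rank condition on $X$ is essential. Suppose its columns do not span the channel space, because $D=0$ or because a fourth channel is open. Their span is invariant under the antiunitary involution $v\mapsto Sv^*$, so its orthogonal complement contains a unit vector with $Sw^*=w$. For any real $\phi$, the matrix $S+(e^{2i\phi}-1)ww^T$ is unitary and symmetric and is compatible with the same $c$ and $F$. Its determinant has the extra phase $e^{2i\phi}$, so the four reactions leave the sum of the eigenphases undetermined. With $N\rho$ included, as in Ref. [3], Eqs. (14) and (15) hold again after an independent second production vector, from a neutron target or from electroproduction, is added to $X$.

These results have limits. They do not make the pole position more precise. The quantities $\delta_0$, $\beta$ and $\sigma$ can be computed from the amplitudes of a given analysis, but not from its published pole parameters, and we have not evaluated them. In particular, we do not claim that present data meet the tolerance of the third result. Equations (6) and (7), and their use in Table 1, do not depend on these three quantities.

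In summary, the two Roper poles on the two $\pi\Delta$ sheets share one propagator, and their residues are related by Eq. (7). The large differences between the published residues arise mainly from the $P$-wave branch point; the underlying $N\pi$ vertices agree within 11%. Unless the $\pi\Delta$ phase shift reaches $90^\circ$ on the surrounding circle, the two poles are one state and a second state needs two more poles. The presence of such a state in a three-channel description is decided by the phase of one determinant of pion- and photo-induced amplitudes, wherever that determinant is nonzero.

**References**

[1] H.P. Morsch and P. Zupranski, Phys. Rev. C 61 (2000) 024002.

[2] A.V. Sarantsev et al., Phys. Lett. B 659 (2008) 94, arXiv:0707.3591.

[3] A.V. Sarantsev et al., arXiv:2503.16636.

[4] M. Hoferichter, J. Ruiz de Elvira, B. Kubis and U.-G. Meißner, arXiv:2312.15015.

[5] R.A. Arndt, J.M. Ford and L.D. Roper, Phys. Rev. D 32 (1985) 1085.

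[6] R.E. Cutkosky and S. Wang, Phys. Rev. D 42 (1990) 235.

[7] R.A. Arndt, W.J. Briscoe, I.I. Strakovsky and R.L. Workman, Phys. Rev. C 74 (2006) 045205, Table IV.

[8] M. Döring, C. Hanhart, F. Huang, S. Krewald and U.-G. Meißner, Nucl. Phys. A 829 (2009) 170.

[9] N. Suzuki et al., Phys. Rev. Lett. 104 (2010) 042302.

[10] N. Suzuki, T. Sato and T.-S.H. Lee, Phys. Rev. C 82 (2010) 045206.

[11] J. Wu, M. Döring and M. Mai, arXiv:2611.17139.

[12] R.J. Eden and J.R. Taylor, Phys. Rev. 133 (1964) B1575.

[13] I. Strakovsky, arXiv:2601.03102.

[14] I.J.R. Aitchison, arXiv:1507.02697.

[15] S. Ceci et al., Phys. Rev. C 84 (2011) 015205.

[16] D.F. Ramírez Jiménez and N.G. Kelkar, arXiv:1802.09467.

[17] C. Hanhart, J.R. Peláez and G. Ríos, arXiv:1407.7452.

[18] K.M. Watson, Phys. Rev. 95 (1954) 228; for coupled channels see J.A. Oller, arXiv:1909.00370.

[19] B. Moussallam, Eur. Phys. J. C 14 (2000) 111.
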